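\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\varep}{\varepsilon}
\newcommand{\curl}{\nabla\times}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On $L^p$ Estimates for Equations of Maxwell's Type \\ in Periodic Media of Arbitrary Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For systems of Maxwell's type in a periodic medium with finitely many Lipschitz phases, we find a necessary and sufficient condition on the material constants under which large-scale $L^p$ estimates hold in every geometry, uniformly in the period and in the contrast. All two-phase media and all nonmagnetic media satisfy the condition. When it is violated, the estimates fail for every $p\neq 2$ in a periodic array of linked rings. We also obtain $L^\infty$ estimates, and estimates outside periodic perfect conductors of arbitrary topology. The proofs use an inequality for the Poynting flux of Bloch fields, the Marcinkiewicz multiplier theorem, and Besicovitch sets.
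\end{abstract}

\section{Introduction}

Let $\Omega_1,\dots,\Omega_N$ be disjoint open sets, periodic with respect to $\bz^3$, whose closures cover $\br^3$. For $J\subset\{1,\dots,N\}$, let $\Omega_J$ be the interior of $\bigcup_{j\in J}\overline{\Omega}_j$. We say that the phases $\Omega_j$ form a \emph{periodic partition} if $\Omega_{\{j\}}=\Omega_j$ and each $\Omega_J$ is, near each of its boundary points, the region above a Lipschitz graph. Empty phases are allowed, and nothing is assumed about topology. A phase may consist of inclusions, rings, wires, sheets, or interlaced networks.

Let $a(y)$ and $b(y)$ be equal to positive constants $a_j$ and $b_j$ on $\Omega_j$. Let $A(y)$ and $B(y)$ be periodic $3\times3$ matrices with complex measurable entries such that
\begin{equation}\label{ellipticity}
\aligned
&\text{Re}\,(A\xi\cdot\bar\xi)\ge \mu a^2|\xi|^2, &\qquad& |A\xi|\le \mu^{-1}a^2|\xi|,\\
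&\text{Re}\,(B\xi\cdot\bar\xi)\ge \mu b^2|\xi|^2, &\qquad& |B\xi|\le \mu^{-1}b^2|\xi|
\endaligned
\end{equation}
for all $\xi\in\bc^3$ and some $\mu>0$. We study the system
\begin{equation}\label{max-equation}
\curl\big(A(x/\varep)\curl u_\varep\big)+B(x/\varep)u_\varep=F+\curl G\quad\text{ in }\br^3,
\end{equation}
in which $B$ plays the role of the permittivity and $A^{-1}$ that of the permeability. For $F,G\in L^2$ there is exactly one solution with $u_\varep,\curl u_\varep\in L^2$. With $a^\varep=a(x/\varep)$ and $b^\varep=b(x/\varep)$, the energy estimate reads
\begin{equation}\label{energy}
\|b^\varep u_\varep\|_{L^2}+\|a^\varep\curl u_\varep\|_{L^2}\le C_\mu\big\{\|F/b^\varep\|_{L^2}+\|G/a^\varep\|_{L^2}\big\}.
\end{equation}
Its constant depends neither on $\varep$ nor on the numbers $a_j,b_j$.

The purpose of this paper is to determine when (\ref{energy}) extends to $p\ne2$ with the same uniformity. Since the coefficients are only measurable, the fields have to be averaged at the scale of the period. Let $Y=[0,1)^3$ and
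$$
\|f\|_{p,\varep}=\bigg\{\varep^3\sum_{z\in\bz^3}\Big(\varep^{-3}\int_{\varep(z+Y)}|f|^2\,dx\Big)^{p/2}\bigg\}^{1/p},
$$
with the usual modification for $p=\infty$. The answer is expressed by a single number. Put
\begin{equation}\label{kappa}
\aligned
s_j&=\min\big\{\varep b_j,\sqrt{\varep a_jb_j}\big\},\qquad t_j=\max\big\{a_j,\sqrt{\varep a_jb_j}\big\},\\
\kappa&=\max_{1\le i,j,l\le N}\ \frac{\min\{s_i,t_j\}}{\max\{s_j,t_l\}}.
\endaligned
\end{equation}
Our two main theorems are as follows.

\begin{thm}\label{theorem-A}
Let $1<p<\infty$ and let $\Omega_1,\dots,\Omega_N$ be a periodic partition. Suppose that $A,B$ satisfy (\ref{ellipticity}) and that $\kappa\le\kappa_0$. Then the solution of (\ref{max-equation}) satisfies
\begin{equation}\label{L-p-estimate}
\|b^\varep u_\varep\|_{p,\varep}+\|a^\varep\curl u_\varep\|_{p,\varep}
\le C\big\{\|F/b^\varep\|_{p,\varep}+\|G/a^\varep\|_{p,\varep}\big\},
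\end{equation}
where $C$ depends only on $p$, $\mu$, $\kappa_0$, and the partition.
\end{thm}

\begin{thm}\label{theorem-B}
There is a periodic partition into three smooth phases, with $\Omega_1$ and $\Omega_3$ consisting of disjoint solid tori, that has the following property. Take any sequence of data $\varep,a,b,A,B$ satisfying (\ref{ellipticity}) with a fixed $\mu$, along which
$$
\frac{\min\{s_1,t_2\}}{\max\{s_2,t_3\}}\to\infty.
$$
Then, for every $p\in(1,\infty)$ with $p\ne2$, the best constant in (\ref{L-p-estimate}) tends to infinity.
\end{thm}

Thus, for $p\ne2$ and a given set of parameters $(\varep,a_j,b_j)$, the estimate (\ref{L-p-estimate}) is uniform over this set in every periodic partition \emph{if and only if} $\kappa$ is bounded on the set.

Observe that $s_j\le t_j$, and that $(s_j,t_j)=(\varep b_j,a_j)$ whenever $s_j<t_j$. Hence $\kappa>1$ requires three distinct phases with $b_i>b_j$, $a_l<a_j$, and $\varep b_i>a_l$. It follows that Theorem \ref{theorem-A} applies with $\kappa_0=1$ in each of these cases:
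\begin{itemize}
\item[(i)] $N=2$, and $\varep,a_1,a_2,b_1,b_2$ are arbitrary;
\item[(ii)] $a$ is constant (a nonmagnetic medium), or $b$ is constant;
\item[(iii)] $\varep\max b\le\min a$.
\end{itemize}
To illustrate the threshold, take the partition of Theorem \ref{theorem-B}. Let $B=\lambda I$ on $\Omega_1$ and $A=\lambda^{-1}I$ on $\Omega_3$, where $\lambda\ge1$, and let both matrices equal $I$ elsewhere. Then (\ref{L-p-estimate}), with $p\ne2$, is uniform as $\varep\to0$ exactly when $\varep\lambda$ stays bounded.

Theorem \ref{theorem-A} has two consequences. The first is an endpoint estimate.

\begin{thm}\label{theorem-C}
Under the assumptions of Theorem \ref{theorem-A}, suppose that on $\varep\Omega_j$ the pair $(F/b_j,G/a_j)$ agrees with a function $f_j\in C^\gamma(\br^3)\cap L^2(\br^3)$, where $0<\gamma<1$. Then
$$
\|b^\varep u_\varep\|_{\infty,\varep}+\|a^\varep\curl u_\varep\|_{\infty,\varep}\le C\sum_j\big\{\|f_j\|_{C^\gamma}+\|f_j\|_{L^2}\big\},
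$$
where $C$ depends only on $\gamma$, $\mu$, $\kappa_0$, and the partition.
\end{thm}

The second concerns perfect conductors. Here no averaging is needed.

\begin{thm}\label{theorem-D}
Let $\omega\subset\br^3$ be any periodic open set with $C^{1,\alpha}$ boundary and unit normal $n$. Let $A,B$ be real, periodic, and H\"older continuous, and satisfy (\ref{ellipticity}) with $a=b=1$. For $0<\varep\le1$ and $F,G\in L^2$, let $u_\varep$ be the finite energy solution of the system in (\ref{max-equation}) on $\varep\omega$, with $n\times u_\varep=0$ on $\partial(\varep\omega)$. Then, for $1<p<\infty$ and $0<\gamma<1$,
$$
\aligned
\|u_\varep\|_{L^p(\varep\omega)}+\|\curl u_\varep\|_{L^p(\varep\omega)}&\le C_p\,\|(F,G)\|_{L^p(\varep\omega)},\\
\|u_\varep\|_{L^\infty(\varep\omega)}+\|\curl u_\varep\|_{L^\infty(\varep\omega)}&\le C_\gamma\big\{\|(F,G)\|_{C^\gamma(\br^3)}+\|(F,G)\|_{L^2(\br^3)}\big\},
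\endaligned
$$
with constants that do not depend on $\varep$.
\end{thm}

Uniform $L^p$ and Lipschitz estimates in periodic homogenization originate in the work of Avellaneda and Lin \cite{AL87,AL91}; see \cite{KLS} for Neumann problems. For systems of Maxwell's type they are due to Shen and Song \cite{SS}, who treated coefficients of bounded contrast in a bounded, simply connected domain with connected boundary by a reduction to scalar equations. Their bounded domains are not considered here; our concern is the dependence on the contrast and on the topology of the medium. For elliptic equations in divergence form, uniform estimates in media with isolated high-contrast inclusions or isolated holes may be found in \cite{Shen21,ShenWallace}.

For Maxwell's equations with high contrast, the results we know of are set in $L^2$. They include estimates that are uniform in the conductivity for a fixed interface \cite{CDP}, homogenization with resonant inclusions and wires \cite{BBF,CC,LS,SW}, homogenization with perfect conductors of general topology \cite{SU}, and operator-norm estimates on singular structures \cite{CD}. To our knowledge, Theorem \ref{theorem-A} is the first $L^p$ estimate for (\ref{max-equation}) that is uniform in both the period and the contrast, and the obstruction in Theorem \ref{theorem-B} has not been observed before.

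The usual approach compares $u_\varep$ with the solution of an elliptic effective equation, and it is not available here. Wire media remain spatially dispersive at long wavelengths \cite{Belov}. Interlaced networks carry any number of low-frequency modes, and these may sit at nonzero quasimomenta \cite{SSF,Chen}. In fact the interior reverse H\"older inequalities on which the real-variable method rests are false in this generality (see Remark \ref{remark-cable}).

Instead, we regard the solution operator as an operator-valued Fourier multiplier in the quasimomentum $k$. Its variation in $k$ is governed by the Poynting flux $\int_Y E\times H$. We bound this flux by the energy, uniformly in the contrast, with singularities only on finitely many rational planes. The reason is that certain determinants, attached to the electric and magnetic circuits of the medium, split into linear factors. This leads to a multiplier of Marcinkiewicz type. When $\kappa$ is unbounded, the linking numbers between electric and magnetic circuits produce a curved singular set, and a Besicovitch set destroys the estimate.

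Several ingredients have classical antecedents. The use of complex quasimomenta is in the spirit of Combes and Thomas \cite{CT}. Lemma \ref{lemma-det} is a relative of Forman's formula for twisted graph Laplacians \cite{Forman}, and Lemma \ref{lemma-network} is related to the weight-independent bounds for scaled projections in \cite{Stewart}. Lemma \ref{lemma-Kakeya} adapts arguments of Fefferman \cite{Fefferman} and of Kenig and Tomas \cite{KT}.

Section 2 contains the facts about Bloch fields and periodic sets that we need. In Section 3 we prove the estimate for the Poynting flux. Theorem \ref{theorem-A} is proved in Section 4, Theorem \ref{theorem-B} in Section 5, and Theorems \ref{theorem-C} and \ref{theorem-D} in Section 6. Constants $C,c$ never depend on $\varep$, $a_j$, $b_j$, or $k$.

\section{Some preliminaries}

The substitution $x=\varep y$ replaces $b$ by $\varep b$. We therefore take $\varep=1$ until Section 6. Let
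$$
\cG E=(bE,\,a\curl E),\qquad \cA=\text{diag}\,(B/b^2,\,A/a^2).
$$
For $f\in L^2(\br^3;\bc^6)$, let $Tf$ be the unique element of the range of $\cG$ for which $\cA Tf-f$ is orthogonal to this range. Then (\ref{L-p-estimate}) says that $T$ is bounded in the norm of $X_p=\ell^p(\bz^3;L^2(Y;\bc^6))$.

The dot product is always bilinear. Let $k\in\bc^3$ with $|\text{Im}\,k|\le1$. A function is \emph{$k$-Bloch} if $f(y+z)=e^{ik\cdot z}f(y)$ for all $z\in\bz^3$. We may always assume that $\text{Re}\,k\in[-\pi,\pi]^3$. For a periodic set $K$ we write $\|f\|_K=\|f\|_{L^2(K\cap Y)}$, and $\|f\|=\|f\|_{L^2(Y)}$. Let $\cV_k$ be the space of $k$-Bloch fields $E$ with $E,\curl E\in L^2_{\rm loc}$. For $E\in\cV_k$ and $H\in\cV_{-k}$ we have $\int_Y(\curl E)\cdot H=\int_YE\cdot\curl H$, and we put
$$
\cN(E)=\|bE\|+\|a\curl E\|,\qquad \cN^*(H)=\|a^{-1}H\|+\|b^{-1}\curl H\|.
$$
The substitution $(a,b)\to(1/b,1/a)$ interchanges $\cN$ and $\cN^*$, and takes $(s_j,t_j)$ to $(1/t_j,1/s_j)$.

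We will use the standard extension property of $H(\text{curl})$: a $k$-Bloch field $E$ on $K=\Omega_J$ has an extension $\wt E\in\cV_k$ with
\begin{equation}\label{extension}
\|\wt E\|+\|\curl\wt E\|\le C\big\{\|E\|_K+\|\curl E\|_K\big\}.
\end{equation}
It is obtained by localizing $e^{-ik\cdot y}E$ on the torus and reflecting it, as a $1$-form, across Lipschitz graphs.

\begin{lemma}\label{lemma-Fourier}
Every $E\in\cV_k$ has the form $E=\nabla\phi+e^{ik\cdot y}\xi+v$, where $\phi,v$ are $k$-Bloch, $\xi\in\bc^3$, and
$$
\|\nabla\phi\|+|\xi|\le C\|E\|,\qquad |k||\xi|+\|v\|_{H^1(Y)}\le C\|\curl E\|.
$$
\end{lemma}

\begin{proof}
Expand $E=\sum_zE_ze^{ik_z\cdot y}$ with $k_z=k+2\pi z$. Write $E_z$ as a multiple of $k_z$ plus a vector $v_z$ with $k_z\cdot\bar v_z=0$. Then $|k_z||v_z|=|k_z\times E_z|$, and $|k_z|\ge\pi$ for $z\neq0$. Take $\xi=v_0$ and $v=\sum_{z\ne0}v_ze^{ik_z\cdot y}$.
\end{proof}

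The numbers $s_j$ and $t_j$ come from the skin effect. If $b_j\le a_j$, let $\chi_j=1$. If $b_j>a_j$, let
$$
\chi_j(y)=\big(1-\delta_j^{-1}\,\text{dist}(y,\br^3\setminus\Omega_j)\big)_+,\qquad\delta_j=a_j/b_j.
$$

\begin{lemma}\label{lemma-skin}
For $w\in H^1(\Omega_j;\bc^3)$,
\begin{equation}\label{skin-1}
\|\cG(\chi_jw)\|_{L^2(\Omega_j)}\le Ct_j\|w\|_{H^1(\Omega_j)},
\end{equation}
and $t_j$ may be replaced by $s_j$ if $\curl w=0$ in $\Omega_j$. If $w\in H^1(\br^3;\bc^3)$ is supported in a ball $B_R$ and $E,\curl E\in L^2_{\rm loc}$, then
\begin{equation}\label{skin-2}
\Big|\int_{\Omega_j}\big\{(\curl E)\cdot w-E\cdot\curl w\big\}\Big|\le \frac{C}{s_j}\|\cG E\|_{L^2(B_R)}\|w\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
If $b_j\le a_j$, the assertions about (\ref{skin-1}) are obvious. Otherwise $s_j=t_j=\sqrt{a_jb_j}$, and they follow from the fact that the $L^2$ norm of $w$ over a boundary layer of width $\delta_j$ is at most $C\delta_j^{1/2}\|w\|_{H^1(\Omega_j)}$. Since $(1-\chi_j)w\in H^1(\br^3)$ vanishes outside $\Omega_j$, we may replace $w$ by $\chi_jw$ in the integral in (\ref{skin-2}). Now use (\ref{skin-1}) and $s_jt_j=a_jb_j$.
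\end{proof}

\begin{lemma}\label{lemma-replace}
Let $K=\Omega_J$ and $c_0>0$. Suppose that $s_j\ge c_0$ for all $j\in J$ or for all $j\notin J$. Suppose also that $a_j\ge c_0$ for all $j\in J$ or for all $j\notin J$. Then for each $E\in\cV_k$ there exists $\wt E\in\cV_k$ such that $\wt E=E$ outside $K$ and
$$
\|\wt E\|_K+\|\curl\wt E\|_K\le C(c_0)\,\cN(E).
$$
\end{lemma}

\begin{proof}
For $w\in\cV_{-k}$, let
$$
\ell(w)=\int_{K\cap Y}\big\{(\curl E)\cdot w-E\cdot\curl w\big\}=-\int_{Y\setminus K}\big\{(\curl E)\cdot w-E\cdot\curl w\big\}.
$$
By Lemma \ref{lemma-Fourier}, $w=\nabla\phi+w_1$ with $\|\nabla\phi\|+\|w_1\|_{H^1(Y)}\le C\{\|w\|+\|\curl w\|\}$. The assumption on $a_j$ gives $|\ell(\nabla\phi)|\le C\cN(E)\|\nabla\phi\|$. The assumption on $s_j$ gives $|\ell(w_1)|\le C\cN(E)\|w_1\|_{H^1(Y)}$; here we apply (\ref{skin-2}) to $\varphi w_1$, where $\varphi\in C_0^\infty$ and $\sum_z\varphi(\cdot+z)=1$. As $\ell(w)$ depends only on $w|_K$, it follows from (\ref{extension}) that
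$$
|\ell(w)|\le C\cN(E)\big\{\|w\|_K+\|\curl w\|_K\big\}.
$$
Hence $\ell(w)=\int_{K\cap Y}\{g\cdot w-h\cdot\curl w\}$ for some $k$-Bloch fields $g,h$ with $\|g\|_K+\|h\|_K\le C\cN(E)$. Let $\wt E=h$ on $K$ and $\wt E=E$ elsewhere. Then
$$
\int_Y\wt E\cdot\curl w=\int_{K\cap Y}g\cdot w+\int_{Y\setminus K}(\curl E)\cdot w
$$
for all $w\in\cV_{-k}$. Thus $\wt E\in\cV_k$ and $\curl\wt E=g$ on $K$.
\end{proof}

We next attach a tree to the weight $b$. Let $\beta_0<\beta_1<\cdots$ be its values, and let $K_i=\Omega_{\{j:\,b_j\ge\beta_i\}}$. The vertices of level $i$ are the connected components $D$ of $K_i/\bz^3$, which we also regard as periodic subsets of $\br^3$. We put $b_D=\beta_i$. The root is $\br^3$. Every other vertex $D$ is contained in one vertex $D^+$ of the preceding level, its parent. Let $D^\circ$ be the part of $D\cap Y$ not covered by the children of $D$. Up to null sets, the sets $D^\circ$ partition $Y$, and
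$$
b=b_D\ \text{ on }D^\circ,\qquad b\ge b_D\ \text{ on }D.
$$
A \emph{lift} of $D$ is a connected component $\widehat D$ of $D$ in $\br^3$. Let $\Gamma_D=\{z\in\bz^3:\widehat D+z=\widehat D\}$. Fix a basis $\cB_D$ of this group, with $\cB_D=\{e_1,e_2,e_3\}$ for the root, and let
$$
|\xi|_D=\max_{z\in\cB_D}|z\cdot\xi|\qquad(|\xi|_D=0\ \text{ if }\Gamma_D=\{0\}).
$$
A given partition yields only finitely many trees, and each of them is finite. Constants that depend on the tree are therefore harmless.

By periodicity and the Lipschitz condition, there is $r_0>0$ such that distinct components of any $K_i$ in $\br^3$ are more than $2r_0$ apart. For a set $S$, let $g_S=(1-\text{dist}(\cdot,S)/r_0)_+$. If $D$ is a vertex, then $g_D=1$ on $D$, and $g_D=0$ on every other vertex that is neither an ancestor nor a descendant of $D$.

\begin{lemma}\label{lemma-theta}
There is a Lipschitz map $\theta:\br^3\to\br^3$, with $\theta(y)-y$ periodic, such that the fields $\Theta\xi=\nabla(\xi\cdot\theta)$, $\xi\in\bc^3$, satisfy
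\begin{equation}\label{theta}
|\Theta\xi|\le C|\xi|_D\quad\text{ on each vertex }D.
\end{equation}
\end{lemma}

\begin{proof}
It suffices that $\theta$ map each lift of $D$ into a translate of $\text{span}\,\Gamma_D$. Start with $\theta(y)=y$ and treat the vertices in order of increasing level. At the vertex $D$, fix a lift $\widehat D$ and a point $y_0\in\widehat D$, let $\pi_D$ be the orthogonal projection onto $\text{span}\,\Gamma_D$, and set
$$
\psi=g_{\widehat D}\,(I-\pi_D)\big(\theta-\theta(y_0)\big).
$$
This function is $\Gamma_D$-periodic and Lipschitz. Subtract $\sum_{z\in\bz^3/\Gamma_D}\psi(\cdot-z)$ from $\theta$. The new map has the required property on $D$. Let $\widehat S$ be a lift of a vertex $S$ treated earlier. Then $\psi(\cdot-z)$ vanishes on $\widehat S$ unless $\widehat D+z\subset\widehat S$. In that case $\Gamma_D\subset\Gamma_S$, and the values of $\psi(\cdot-z)$ on $\widehat S$ lie in $\text{span}\,\Gamma_S$. So the property persists on $S$.
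\end{proof}

\begin{lemma}\label{lemma-Poincare}
Let $D$ be a vertex. If $\phi\in H^1_{\rm loc}$ is $k$-Bloch, then
\begin{equation}\label{Poincare-1}
|e^{ik\cdot z}-1|\,\|\phi\|_D\le C\|\nabla\phi\|_D\quad\text{ for }z\in\cB_D.
\end{equation}
If $u\in H^1_{\rm loc}$ is periodic, with average $u_D$ over $D\cap Y$, and $\xi\in\bc^3$, then
\begin{equation}\label{Poincare-2}
\|u-u_D\|_D+|\xi|_D\le C\|\nabla u+\Theta\xi\|_D.
\end{equation}
\end{lemma}

\begin{proof}
Choose a connected finite union $O\subset\widehat D$ of bounded Lipschitz domains, whose translates cover $D$, and which contains a ball $B_0$ together with $B_0+z$ for all $z\in\cB_D$. The Poincar\'e inequality holds on $O$. The average of $\phi$ over $B_0+z$ is $e^{ik\cdot z}$ times its average over $B_0$, which gives (\ref{Poincare-1}). The averages of $u+\xi\cdot\theta$ over the two balls differ by $z\cdot\xi$. This bounds $|\xi|_D$. Then (\ref{theta}) bounds $\|\nabla u\|_D$, and hence $\|u-u_D\|_D$.
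\end{proof}

\section{Uniform estimates for the Poynting flux}

Let $\cZ\subset\bz^3\setminus\{0\}$ be a finite set containing $e_1,e_2,e_3$. We call $k\in\bc^3$ \emph{regular} if $|\text{Im}\,k|\le1$ and $e^{ik\cdot z}\ne1$ for all $z\in\cZ$. For such $k$, define a norm on $\bc^3$ by
$$
\rho_k(\zeta)=\max_{z\in\cZ}\frac{|z\cdot\zeta|}{|e^{ik\cdot z}-1|}.
$$
This section is devoted to the following estimate.

\begin{thm}\label{theorem-flux}
There is a set $\cZ$, depending only on the partition, with the following property. If $\kappa\le\kappa_0$ and $k$ is regular, then
\begin{equation}\label{flux}
\Big|\zeta\cdot\int_YE\times H\Big|\le C\rho_k(\zeta)\,\cN(E)\,\cN^*(H)
\end{equation}
for all $\zeta\in\bc^3$, $E\in\cV_k$, and $H\in\cV_{-k}$, where $C$ depends only on $\kappa_0$ and the partition.
\end{thm}

We begin with a finite-dimensional model. A \emph{network} consists of a nonempty finite set of vertices and a finite list of linear forms in $X=(\xi,V)$, where $\xi\in\bc^3$ and $V$ assigns a number $V_i$ to each vertex $i$. Each form is of one of the types
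$$
\text{(I)}\quad V_i-V_j,\qquad\qquad\text{(II)}\quad z\cdot(\xi+V_i\,k),\quad z\in\bz^3.
$$
Let $M(k)$ be the matrix with these rows. Given a second network $\wt M(k)$, with variables $\wt X=(\eta,\wt V)$, define the matrix $Q(k)$ by
$$
\wt X\cdot Q(k)X=\det(k,\xi,\eta).
$$
The vectors $M(k)X$ and $Q(k)X$ do not change when a multiple of $(-k,1,\dots,1)$ is added to $X$, and similarly for $\wt X$. To \emph{ground} a network at $i$ means to impose $V_i=0$ and delete this variable.

\begin{lemma}\label{lemma-det}
For any two grounded networks such that the matrix below is square,
$$
\Delta(k)=\det\begin{pmatrix}Q(k)&\wt M(k)^T\\ M(k)&0\end{pmatrix}
$$
is a constant multiple of a (possibly empty) product of forms $z\cdot k$ with $z\in\bz^3\setminus\{0\}$.
\end{lemma}

\begin{proof}
Assume that $\Delta\not\equiv0$. We pass to the ground $i$ by the change of variables $(\xi,V)\mapsto(\xi+V_ik,V-V_i)$, which has determinant $\pm1$. So the grounds may be chosen at will. We use induction on the total number of vertices.

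Suppose that $M$ has a row $V_i-V_j$; necessarily $i\ne j$. Ground at $j$ and expand along this row. The result is the determinant for the network in which $i$ and $j$ are merged. Suppose next that $M$ has no row of type (I), that it has at least two vertices, and that some vertex occurs in at most one row. Ground at another vertex and expand along the column of the first. This extracts a factor $z\cdot k$ and removes one vertex. The same reductions apply to $\wt M$.

Assume now that no reduction is possible. If $M$ has $r\ge2$ vertices, then it has at least $2r$ rows. These are independent for generic $k$, and there are $r+2$ columns. Hence $r=2$ and $M$ is square. Then $\wt M$ is square as well, and $\Delta=\pm\det M\det\wt M$. By the same count $\wt M$ has at most two vertices. Each of the two matrices thus has at most one column that depends on $k$, and its determinant is a constant or a linear form with integer coefficients. The case where $\wt M$ has at least two vertices is the same.

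In the remaining case both networks have one vertex. Then $M$ and $\wt M$ are constant integer matrices of size $d\times3$ with $d\le3$, and $\Delta$ is homogeneous of degree $3-d$. For $d=0$ it vanishes, since $Q\xi=k\times\xi$. For $d=1$, with rows $z$ and $\wt z$, it equals $\pm(z\cdot k)(\wt z\cdot k)$, since the adjugate of $Q$ is $k\otimes k$. For $d=2$ it is linear, and for $d=3$ constant.
\end{proof}

We write $\partial$ for the derivative with respect to $k$ in the direction $\zeta$. Thus $(\partial M)X$ has the entry $(z\cdot\zeta)V_i$ in a row of type (II), and $0$ in a row of type (I).

\begin{lemma}\label{lemma-network}
Let $M,\wt M$ be networks whose grounded matrices are injective for every $k$. There exist a finite set $\cZ_0\subset\bz^3\setminus\{0\}$ and a constant $C$ with the following property. Suppose that $z\cdot k\ne0$ for all $z\in\cZ_0$, and that $X,\wt X,I,\wt I$ satisfy the ungrounded equations
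\begin{equation}\label{Kirchhoff}
M(k)^TI=Q(k)^T\wt X,\qquad \wt M(k)^T\wt I=Q(k)X.
\end{equation}
Let $L=\det(\zeta,\xi,\eta)-I\cdot(\partial M)X-\wt I\cdot(\partial\wt M)\wt X$. Then, for all positive diagonal matrices $W$ and $\wt W$,
$$
|L|\le C\max_{z\in\cZ_0}\frac{|z\cdot\zeta|}{|z\cdot k|}\,\big\{|WMX|+|\wt W^{-1}\wt I|\big\}\big\{|\wt W\wt M\wt X|+|W^{-1}I|\big\}.
$$
\end{lemma}

\begin{proof}
Adding $(-k,1,\dots,1)$ to $X$ changes $L$ by $\det(k,\zeta,\eta)-I\cdot M(k)(\zeta,0)$, which is zero by (\ref{Kirchhoff}). The same holds for $\wt X$. So we may ground both networks.

The second equation in (\ref{Kirchhoff}) imposes independent linear constraints on $(X,\wt I)$. Call the entries of $WMX$ and of $\wt W^{-1}\wt I$ the \emph{coordinates} of $(X,\wt I)$. They determine this pair. Consider all square matrices formed by the constraints together with some of the coordinates. Up to a factor independent of $k$, the determinant of such a matrix is one of those in Lemma \ref{lemma-det}, formed with the selected rows of $M$ and the unselected rows of $\wt M$. Let $\cZ_0$ contain $e_1$ and the vectors $z$ in a factorization of each of these determinants that is not identically zero. It does not depend on $W,\wt W$. Each determinant satisfies $|\partial\Delta|\le C\rho|\Delta|$, where $\rho$ is the maximum in the statement.

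Select the coordinates for which $|\Delta(k)|$ is largest. Continue $(X,\wt I)$ to nearby values of $k$ by keeping the constraints satisfied and the selected coordinates constant. By Cramer's rule, every coordinate is a linear combination of the selected ones, with coefficients $\pm\Delta'/\Delta$, where $\Delta'$ is another of our determinants. At the given point $|\Delta'/\Delta|\le1$, and so $|\partial(\Delta'/\Delta)|\le C\rho$. Therefore
\begin{equation}\label{3.1}
|W\partial(MX)|+|\wt W^{-1}\partial\wt I|\le C\rho\big\{|WMX|+|\wt W^{-1}\wt I|\big\}.
\end{equation}
Differentiate $\wt M^T\wt I=QX$, take the dot product with $\wt X$, and use the first equation in (\ref{Kirchhoff}). This gives
$$
L=\partial\wt I\cdot\wt M\wt X-I\cdot\partial(MX),
$$
and the lemma follows from (\ref{3.1}).
\end{proof}

The tree of $b$ defines a network $M(k)$. Its rows are $V_D-V_{D^+}$, with weight $b_{D^+}$, and $z\cdot(\xi+V_Dk)$ for $z\in\cB_D$, with weight $b_D$. Let $W$ be the diagonal matrix of these weights. Grounded at the root, $M(k)$ is injective. Let $\wt M,\wt W,\wt\theta,\wt\Theta$ be the corresponding objects for the weight $1/a$. We now fix $\cZ$ as the union of all the sets $\cB_D$ and $\cZ_0$ arising from the finitely many possible pairs of trees.

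\begin{lemma}\label{lemma-main}
The estimate (\ref{flux}) holds if $b\le1\le a$.
\end{lemma}

\begin{proof}
Assume that $\cN(E)=\cN^*(H)=1$, so that $\|\curl E\|\le1$ and $\|\curl H\|\le1$. Write $\rho=\rho_k(\zeta)$. Note that $k\ne0$ and $|\zeta|+|\zeta|/|k|\le C\rho$.

\medskip\noindent\emph{Step 1. A formula for the flux.}
Let $\vartheta=\theta-y$. On $Y$ we have
$$
e^{ik\cdot y}\xi=e^{ik\cdot\theta}\Theta\xi-\nabla\big(e^{ik\cdot y}\xi\cdot\vartheta\big)+O(|k||\xi|).
$$
By Lemma \ref{lemma-Fourier} we may thus write $E=\nabla\phi+E^\flat$ and $H=\nabla\psi+H^\flat$, where
\begin{equation}\label{3.2}
\aligned
&E^\flat=e^{ik\cdot\theta}\Theta\xi+v,\qquad H^\flat=e^{-ik\cdot\wt\theta}\wt\Theta\eta+w,\\
&|k||\xi|+|k||\eta|+\|v\|+\|w\|\le C.
\endaligned
\end{equation}
Integration by parts gives
$$
\zeta\cdot\int_YE\times H=\zeta\cdot\int_YE^\flat\times H^\flat-\int_Y\phi\,\zeta\cdot\curl H+\int_Y\psi\,\zeta\cdot\curl E.
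$$
The mean of the determinant of three bounded, periodic, curl-free fields is the determinant of their means. By (\ref{3.2}), the first term on the right is therefore $\det(\zeta,\xi,\eta)+O(|\zeta|/|k|)$. Also,
$$
\int_Y\phi\,(\Theta\zeta-\zeta)\cdot\curl H=-\int_Y(\zeta\cdot\vartheta)(E-E^\flat)\cdot\curl H=O(|\zeta|/|k|),
$$
because $\|bE\|\,\|b^{-1}\curl H\|\le1$ and $\|E^\flat\|\le C/|k|$. The last term is treated in the same way. Hence
\begin{equation}\label{3.3}
\aligned
\zeta\cdot\int_YE\times H=\det(\zeta,\xi,\eta)&-\int_Y\phi\,\Theta\zeta\cdot\curl H\\
&+\int_Y\psi\,\wt\Theta\zeta\cdot\curl E+O(\rho).
\endaligned
\end{equation}

\medskip\noindent\emph{Step 2. The case $|k|\ge\delta$.}
Here $\delta>0$ is a constant to be fixed in Step 3. We have $\|E^\flat\|\le C$, and so $b_D\|\nabla\phi\|_D\le C$ for each vertex $D$. Since $\|\curl H\|_{L^2(D^\circ)}\le b_D$, it follows from (\ref{theta}) and (\ref{Poincare-1}) that
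$$
\Big|\int_Y\phi\,\Theta\zeta\cdot\curl H\Big|\le C\sum_Db_D|\zeta|_D\|\phi\|_D\le C\rho\sum_Db_D\|\nabla\phi\|_D\le C\rho.
$$
The other integral on the right of (\ref{3.3}) is similar, and the determinant is $O(|\zeta|)$.

\medskip\noindent\emph{Step 3. Potentials and currents for $|k|<\delta$.}
Write $\phi=e^{ik\cdot\theta}u$ with $u$ periodic, and let $V_D=iu_D$. Then
$$
e^{-ik\cdot\theta}(E-v)=\nabla u+\Theta(\xi+V_Dk)+i(u-u_D)\Theta k.
$$
We apply (\ref{Poincare-2}), and choose $\delta$ so small that the last term can be absorbed. This yields
\begin{equation}\label{3.4}
b_D\big\{\|u-u_D\|_D+|\xi+V_Dk|_D\big\}\le C.
\end{equation}
Since $|V_D-V_{D^+}|\le C\|u-u_{D^+}\|_{D^+}$, we obtain $|WM(k)(\xi,V)|\le C$.

For each $D$ fix vectors $z^*$, $z\in\cB_D$, dual to $\cB_D$. By (\ref{theta}), $\Theta p=\sum_{z\in\cB_D}(z\cdot p)\Theta z^*$ on $D$ for all $p\in\bc^3$. We define a vector $I$, indexed by the rows of $M$, by
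$$
I_{D,z}=-i\int_{D^\circ}e^{ik\cdot\theta}\Theta z^*\cdot\curl H,\qquad
I_S=-\sum_{D\succ S}\int_{D^\circ}\nabla\big(e^{ik\cdot\theta}g_S\big)\cdot\curl H.
$$
Here $I_S$ belongs to the row $V_S-V_{S^+}$, and $D\succ S$ means that $D$ is a strict ancestor of $S$. As $b_D\le b_{S^+}$ for such $D$, we have $|W^{-1}I|\le C$. By (\ref{3.4}),
\begin{equation}\label{3.5}
\aligned
I\cdot(\partial M)(\xi,V)&=\sum_Du_D\int_{D^\circ}e^{ik\cdot\theta}\Theta\zeta\cdot\curl H\\
&=\int_Y\phi\,\Theta\zeta\cdot\curl H+O(|\zeta|).
\endaligned
\end{equation}

To find the equation satisfied by $I$, take any $(\xi',V')$ and let
$$
\Phi=e^{ik\cdot\theta}\Theta\xi'-i\nabla\Big\{e^{ik\cdot\theta}\Big(V'_{\rm root}+\sum_{S\ne\text{root}}(V'_S-V'_{S^+})g_S\Big)\Big\}\in\cV_k.
$$
On a vertex $D$ the sum over $D$ and its ancestors telescopes, so that
$$
\Phi=e^{ik\cdot\theta}\Theta(\xi'+V'_Dk)-i\sum_{S\prec D}(V'_S-V'_{S^+})\nabla\big(e^{ik\cdot\theta}g_S\big)\quad\text{ on }D.
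$$
Consequently,
\begin{equation}\label{3.6}
\aligned
I\cdot M(k)(\xi',V')&=-i\int_Y\Phi\cdot\curl H=-i\int_Y(\curl\Phi)\cdot H^\flat\\
&=\int_Ye^{ik\cdot\theta}(\Theta k\times\Theta\xi')\cdot H^\flat=\det(k,\xi',\eta^\sharp),
\endaligned
\end{equation}
where $\eta^\sharp\in\bc^3$ is defined by
$$
\det(p,q,\eta^\sharp)=\int_Ye^{ik\cdot\theta}(\Theta p\times\Theta q)\cdot H^\flat\quad\text{ for all }p,q\in\bc^3.
$$
The identity for the mean of a determinant and (\ref{3.2}) show that $|\eta^\sharp-\eta|\le C$.

\medskip\noindent\emph{Step 4. Conclusion for $|k|<\delta$.}
Repeat Step 3 with $(H,E,-k,1/a)$ in place of $(E,H,k,b)$. Then change the signs of the potentials and of the currents of type (I), which converts $\wt M(-k)$ into $\wt M(k)$. We obtain $\wt V$, $\wt I$, and $\xi^\sharp$ such that
$$
|\wt W\wt M(k)(\eta,\wt V)|+|\wt W^{-1}\wt I|+|\xi^\sharp-\xi|\le C,
$$
and such that, for all $(\eta',V')$,
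\begin{equation}\label{3.7}
\aligned
\wt I\cdot\wt M(k)(\eta',V')&=\det(k,\xi^\sharp,\eta'),\\
\wt I\cdot(\partial\wt M)(\eta,\wt V)&=-\int_Y\psi\,\wt\Theta\zeta\cdot\curl E+O(|\zeta|).
\endaligned
\end{equation}
Let $X=(\xi^\sharp,V)$ and $\wt X=(\eta^\sharp,\wt V)$. By (\ref{3.6}) and (\ref{3.7}), the equations (\ref{Kirchhoff}) hold. All weights are at most $1$, so $|WMX|+|\wt W\wt M\wt X|\le C$. Since $|e^{ik\cdot z}-1|\le C|k\cdot z|$, Lemma \ref{lemma-network} gives $|L|\le C\rho$. Finally,
$$
\det(\zeta,\xi^\sharp,\eta^\sharp)=\det(\zeta,\xi,\eta)+O(|\zeta|/|k|).
$$
In view of (\ref{3.3}), (\ref{3.5}), and (\ref{3.7}), we have $\zeta\cdot\int_YE\times H=L+O(\rho)$, and the lemma is proved.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-flux}]
We may assume that $\kappa_0\ge1$. Multiplying $a$ and $b$ by the same constant affects neither $\kappa$ nor (\ref{flux}), so we assume that $\min_jt_j=1$ and $\cN(E)=\cN^*(H)=1$. Let $\beta=\max_js_j$. By the Cauchy inequality,
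\begin{equation}\label{trivial}
\int_{\Omega_j\cap Y}|E||H|\le\kappa_0\quad\text{ whenever }a_j\le\kappa_0b_j.
\end{equation}

Suppose first that $\beta\le\kappa_0$. Let $J=\{j:b_j>a_j\}$ and $K=\Omega_J$. Then $1\le s_j=t_j\le\kappa_0$ for $j\in J$, while $a_j\ge1$ and $b_j\le\kappa_0$ for $j\notin J$. Lemma \ref{lemma-replace} applies to $E$, and also to $H$ with the weights $(1/b,1/a)$. It gives fields $\wt E,\wt H$ that agree with $E,H$ outside $K$ and are bounded in $L^2(K\cap Y)$ together with their curls. Apply Lemma \ref{lemma-main} to $\wt E,\wt H$, with the weights $(1,1)$ on $K$ and $(a,\min\{b,1\})$ elsewhere. The integrals of $E\times H$ and $\wt E\times\wt H$ over $K\cap Y$ are bounded, so (\ref{flux}) follows.

Suppose now that $\beta>\kappa_0$. By (\ref{trivial}), only the phases with $a_j>\kappa_0b_j$ need attention. For these $(s_j,t_j)=(b_j,a_j)$, and the assumption $\kappa\le\kappa_0$ says that
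$$
\min\{\beta,a_j\}\le\kappa_0\max\{b_j,1\}.
$$
Divide them into classes $J_-$ and $J_+$ according as $b_j\le1$ or $b_j>1$. All other phases satisfy $t_j\le\kappa_0s_j$. It follows that
\begin{equation}\label{classes}
\aligned
&b_j\le1\le a_j\le\kappa_0\ \text{ for }j\in J_-,&\qquad&s_j\ge1/\kappa_0\ \text{ for }j\notin J_-,\\
&\beta/\kappa_0\le b_j\le\beta\le a_j\ \text{ for }j\in J_+,&\qquad&t_j\le\kappa_0\beta\ \text{ for }j\notin J_+.
\endaligned
\end{equation}
Let $K=\Omega_{J_-}$. Take $\wt E$ from Lemma \ref{lemma-replace}, and let $\wt H$ be the extension of $H|_K$ given by (\ref{extension}). Since $\|H\|_K+\|\curl H\|_K\le C$, the last term in
$$
\int_{K\cap Y}E\times H=\int_Y(E-\wt E)\times\wt H+\int_{K\cap Y}\wt E\times H
$$
is bounded. To the first term on the right we apply Lemma \ref{lemma-main}, with the weights $(1,b)$ on $K$ and $(1,1)$ elsewhere. Both fields have bounded energy for these weights. Thus the contribution of $K$ to (\ref{flux}) is $O(\rho_k(\zeta))$.

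The contribution of $\Omega_{J_+}$ is handled by interchanging $E$ and $H$ and replacing $(a,b)$ by $(\beta/b,\beta/a)$. This turns the second line of (\ref{classes}) into the first.
\end{proof}

\section{$L^p$ estimates}

In this section we prove Theorem \ref{theorem-A}. We need the operator-valued form of the Marcinkiewicz--Lizorkin theorem \cite{HHN,StW}. Its $R$-boundedness hypothesis reduces to boundedness in a Hilbert space.

\begin{thm}\label{theorem-Marcinkiewicz}
Let $\mathcal H$ be a Hilbert space and $1<p<\infty$. Let $m$ be a function on $\br^3$ with values in the bounded operators on $\mathcal H$. Suppose that $m$ is smooth off the coordinate planes and that $\|\eta^\alpha\partial^\alpha m(\eta)\|\le1$ there for all $\alpha\in\{0,1\}^3$. Then $m$ is a Fourier multiplier on $L^p(\br^3;\mathcal H)$ of norm at most $C_p$.
\end{thm}

\begin{lemma}\label{lemma-multiplier}
Let $m(k)$ be a $2\pi\bz^3$-periodic operator-valued function of real regular $k$. Suppose that, for each such $k$, the function $\zeta\mapsto m(k+\zeta)$ extends holomorphically to $\{\zeta\in\bc^3:\rho_k(\zeta)<c\}$ with norm at most $1$. Then $m$ is a multiplier on $\ell^p(\bz^3;\mathcal H)$ for $1<p<\infty$, with a bound depending only on $p$, $c$, and $\cZ$.
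\end{lemma}

\begin{proof}
Each $k_0\in\br^3$ has a neighborhood in which $|e^{i(k_0+\xi)\cdot z}-1|\ge\frac12|z\cdot\xi|$ for all $z\in\cZ$. By a partition of unity on the torus, it suffices to treat the periodization of $m_0(\xi)=\varphi(\xi)m(k_0+\xi)$, where $\varphi$ is a smooth cutoff with small support. The Cauchy estimates give
\begin{equation}\label{symbol}
\|\partial_{\zeta_1}\cdots\partial_{\zeta_n}m_0(\xi)\|\le C_n\prod_{i=1}^n\max_{z\in\cZ}\frac{|z\cdot\zeta_i|}{|z\cdot\xi|}
\end{equation}
off the planes $z\cdot\xi=0$.

Let $\chi\ge0$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. To each ordering $z_1,z_2,\dots$ of $\cZ$ associate the function $\prod_i\chi(|z_i\cdot\xi|/|z_{i+1}\cdot\xi|)$. The sum of these functions is at least $1$. Dividing by it, we obtain a finite partition of unity whose members satisfy (\ref{symbol}). So we may assume that $|z_i\cdot\xi|\le C|z_j\cdot\xi|$ for $i\le j$ on the support of $m_0$.

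Let $w_1,w_2,w_3$ be those $z_i$ that are not in the span of their predecessors, and let $w_1^*,w_2^*,w_3^*$ be the dual basis. If $z\in\cZ$ and $z\cdot w_i^*\ne0$, then $w_i$ precedes or equals $z$, and so $|w_i\cdot\xi|\le C|z\cdot\xi|$ on the support. In the coordinates $\eta_i=w_i\cdot\xi$, the function $m_0$ is therefore smooth off the coordinate planes, and (\ref{symbol}) with the directions $\eta_iw_i^*$ gives $\|\eta^\alpha\partial^\alpha m_0\|\le C$. By Theorem \ref{theorem-Marcinkiewicz}, $m_0$ is a multiplier on $L^p(\br^3;\mathcal H)$.

To pass to $\bz^3$, take a Schwartz function $\psi$ with $\widehat\psi=1$ on the support of $m_0$. Compose the operator with the bounded maps $(f_z)\mapsto\sum_zf_z\psi(\cdot-z)$ and $g\mapsto(\psi*g)|_{\bz^3}$. By the Poisson formula, the symbol of the composition is the periodization of $m_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-A}]
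For $k\in\bc^3$ and $E\in\cV_0$, let
$$
\cG(k)E=\big(bE,\ a(\nabla+ik)\times E\big)\in\mathcal H=L^2(Y;\bc^6).
$$
For fixed $a,b$ this operator is bounded below. Its range $\mathcal W(k)$ is closed, and the orthogonal projection $P(k)$ onto it depends smoothly on $k$. Under the Bloch transform $f\mapsto\sum_zf(\cdot+z)e^{-ik\cdot z}$, the operator $T$ becomes the multiplier $e^{ik\cdot y}T(k)e^{-ik\cdot y}$, where
\begin{equation}\label{T-k}
T(k)=\cG(k)\big[\cG(\bar k)^*\cA\,\cG(k)\big]^{-1}\cG(\bar k)^*.
\end{equation}
This expression is holomorphic in $k$ wherever the operator in brackets is invertible. We shall verify the hypothesis of Lemma \ref{lemma-multiplier}.

Let $k$ be regular, possibly complex. If $(f,g)$ annihilates $\mathcal W(k)$ under the bilinear pairing, then the periodic field $H=ag$ satisfies $(\nabla-ik)\times H=-bf$. Hence $e^{-ik\cdot y}H\in\cV_{-k}$ and $\cN^*(e^{-ik\cdot y}H)\le C\|(f,g)\|$. The pairing of $(f,g)$ with $(\partial\cG)E=(0,ia\,\zeta\times E)$ is $i\zeta\cdot\int_YE\times H$. By Theorem \ref{theorem-flux} and duality,
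$$
\|(I-P(k))(\partial\cG)E\|\le C\rho_k(\zeta)\|\cG(k)E\|.
$$
Let $P'$ be the derivative of $P(k+t\zeta)$ in the real variable $t$ at $t=0$. From $P\cG=\cG$ we get $P'\cG=(I-P)\partial\cG$, and so $\|P'P\|\le C\rho_k(\zeta)$. Since $P'=P'P+(P'P)^*$,
\begin{equation}\label{4.1}
\|P'\|\le C\rho_k(\zeta).
\end{equation}

Now let $k$ be real and regular, and let $\rho_k(\zeta)<c\le1/4$. For $0\le t\le1$ the point $k+t\zeta$ is regular, and $\rho_{k+t\zeta}\le2\rho_k$. Integrating (\ref{4.1}), we see that $P_1=P(k+\zeta)$ and $P_2=P(k+\bar\zeta)$ differ from $P=P(k)$ by at most $Cc$ in norm. The operator $P\cA P+(I-P)$ has an inverse of norm at most $1/\mu$. If $c$ is small, then
$$
P_2\cA P_1+(I-P_2)(I-P_1)
$$
has an inverse of norm at most $2/\mu$. It maps the range of $P_1$ into that of $P_2$, and the kernel of $P_1$ into that of $P_2$. Hence $P_2\cA:\mathcal W(k+\zeta)\to\mathcal W(k+\bar\zeta)$ is invertible, with the same bound. It follows that the operator in brackets in (\ref{T-k}) is invertible at $k+\zeta$, and that $\|T(k+\zeta)\|\le2/\mu$.

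By Lemma \ref{lemma-multiplier}, $T$ is bounded on $X_p$, with a bound that depends only on $p$, $\mu$, $\kappa_0$, and the partition.
\end{proof}

\section{Proof of Theorem \ref{theorem-B}}

We will show that a bound for $T$ produces a scalar multiplier concentrated near a curved surface. The following lemma rules this out.

\begin{lemma}\label{lemma-Kakeya}
Let $q(\xi)=\xi_2-\xi_1^2$, and let $1<p<\infty$, $p\ne2$. No Fourier multiplier $m$ of $L^p(\br^3)$ satisfies both $|m-1|\le C|q|$ and $|m|\le C/|q|$ almost everywhere.
\end{lemma}

\begin{proof}
By duality we may assume that $p<2$. Suppose that such a multiplier exists. Those that obey the same two bounds and have no larger multiplier norm form a convex, weak$^*$ compact subset of $L^\infty$. This set is invariant under the commuting affine maps
$$
\xi\mapsto(\xi_1+r,\ \xi_2+2r\xi_1+r^2,\ \xi_3+r'),
$$
which act transitively on each level set of $q$. By the Markov--Kakutani theorem, we may assume that $m=\widehat K(q)$, where $K\in L^2(\br)$ and $K\ne0$. Parabolic dilations preserve the multiplier norm, so we may also assume that $K$ does not vanish a.e. on $\{1<|r|<3\}$.

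For $\tau>0$ the function $\widehat K(\xi_2-\tau\xi_1^2)$ has the same multiplier norm, and $\widehat K(\xi_2-2s\xi_1-\tau\xi_1^2)$ is a translate of it for each $s\in\br$. Apply the $\ell^2$-valued extension of the operator to modulated functions, and let $\tau\to0$. As in Y.~Meyer's lemma in \cite{Fefferman}, this gives
\begin{equation}\label{square}
\Big\|\Big(\sum_j|S_jF_j|^2\Big)^{1/2}\Big\|_{L^p}\le C\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{L^p},
\end{equation}
where $S_jF(x)=\int K(r)F(x-r\nu_j)\,dr$ and the $\nu_j$ are any vectors of the form $(s,1,0)$. By the reflection $x\mapsto-x$, the same holds for $K(-r)$. So we may assume in (\ref{square}) that $K$ does not vanish a.e. on $(1,3)$. There are then continuous functions $f$ and $g$, supported in $[0,1]$ and $[2,3]$, such that
\begin{equation}\label{5.1}
\Big|\iint K(r)f(u-\ell r)g(u)\,dr\,du\Big|\ge c>0\quad\text{ for all $\ell$ near }1.
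\end{equation}

We recall the Besicovitch construction \cite[Chapter X, \S1]{Stein}. For each $\delta>0$ there are finitely many rectangles $R_j\subset\br^2$, of length $1$ and total area $1$, with $|\bigcup R_j|<\delta$, whose translates $\wt R_j$ by two units along their long sides are disjoint. After discarding some rectangles and rotating, the total area is at least a fixed constant, and the directions of translation are those of vectors $\nu_j$ for which (\ref{5.1}) holds with $\ell=|\nu_j|$.

Let $u_j$ be the coordinate along $\nu_j$ that ranges over $[0,1]$ on $R_j$. Let $F_j=f(u_j)$ on $R_j\times[0,1]$ and $G_j=g(u_j)$ on $\wt R_j\times[0,1]$, both being zero elsewhere. By (\ref{5.1}), (\ref{square}), and H\"older's inequality,
$$
c\le\sum_j\Big|\int G_j\,S_jF_j\Big|\le C\Big\|\Big(\sum_j1_{R_j}\Big)^{1/2}\Big\|_{L^p(\br^2)}\le C\delta^{\frac1p-\frac12}.
$$
This is false for small $\delta$.
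\end{proof}

We now construct the partition. Let $\lambda_0=-2$, $\lambda_{\pm e_1}=\lambda_{\pm e_2}=1$, and $\lambda_z=0$ for all other $z\in\bz^3$. The symbol of this even sequence is
$$
\Lambda(k)=2\cos k_1+2\cos k_2-2.
$$
Let $\gamma_3$ be a small oriented circle in the interior of $Y$. Choose a smooth closed curve $\gamma_1$ with linking numbers
$$
\text{lk}(\gamma_1,\gamma_3+z)=\lambda_z\quad\text{ for all }z\in\bz^3.
$$
Such a curve is obtained by joining small loops around five of the circles by arcs that avoid all the spanning discs. After a small perturbation, $\gamma_1\cup\gamma_3$ projects to an embedded link in $\br^3/\bz^3$. For $j=1,3$, take thin tubular neighborhoods $O_j\Subset O_j^*$ of $\gamma_j$ such that all integer translates of $O_1^*$ and $O_3^*$ have disjoint closures. Let $\Omega_j=O_j+\bz^3$ for $j=1,3$, and let $\Omega_2$ be the complement of $\overline\Omega_1\cup\overline\Omega_3$.

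For a closed curve $\gamma$, let $J_\gamma$ be a mollification of the unit current along $\gamma$, at a small fixed scale. Mollifying a surface spanning $\gamma$, we get $\sigma_\gamma\in C_0^\infty$ with $\curl\sigma_\gamma=J_\gamma$. The circulation of $\sigma_\gamma$ along a closed curve that stays away from $\gamma$ is its linking number with $\gamma$. We fix three fields $\sigma,\tau,w\in C_0^\infty(\br^3;\br^3)$ as follows.

\begin{itemize}
\item Let $\gamma\subset O_3^*\setminus\overline O_3$ be a meridian with $\text{lk}(\gamma,\gamma_3)=1$. Put $\sigma=\sigma_\gamma$ and $J=J_\gamma$, with supports in $O_3^*$ and $O_3^*\setminus\overline O_3$ respectively. Define
$$
\Phi_z(E)=\int E\cdot J(\cdot-z).
$$
\item The field $\sigma_{\gamma_1}-\sum_z\lambda_z\sigma(\cdot-z)$ is curl-free and has no circulation near each $\overline O_3+z$. Subtracting a compactly supported gradient, we get a field $\tau$ with $\tau=0$ on $\Omega_3$ and $\curl\tau=J_{\gamma_1}-\sum_z\lambda_zJ(\cdot-z)$. Here $J_{\gamma_1}$ is supported in $O_1$.
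\item Let $h$ be a smooth curl-free field near $\overline{O_1^*}$ with circulation $1$ along $\gamma_1$. Subtracting a compactly supported gradient from $\sigma_{\gamma_3}$, we get a field $w$ with $w=\lambda_zh(\cdot-z)$ on $O_1^*+z$ for all $z$. Its curl is supported in $O_3$, and $\Phi_z(w)=\delta_{z0}$.
\end{itemize}

\begin{proof}[\bf Proof of Theorem \ref{theorem-B}]
Let $\alpha=\max\{s_2,t_3\}$, $\beta=\min\{s_1,t_2\}$, and $r=\alpha/\beta\to0$. Once $r<1$, we have $s_2=b_2$ and $t_2=a_2$. Suppose that $T$ is uniformly bounded on $X_p$ along a subsequence. We shall construct a uniformly bounded projection onto the graph
$$
\mathcal M=\big\{(x,x')\in\ell^2(\bz^3)\times\ell^2(\bz^3):\ x'=r^{-1}\lambda*x\big\}.
$$

\medskip\noindent\emph{Step 1. From fields to sequences.}
We claim that, for a fixed ball $B_R$,
\begin{equation}\label{5.2}
\alpha|\Phi_0(E)|+\beta\Big|\sum_z\lambda_z\Phi_z(E)\Big|\le C\|\cG E\|_{L^2(B_R)}.
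\end{equation}
Assume that the norm on the right is $1$. Since $J$ is supported in $\Omega_2$, we have $|\Phi_0(E)|\le C/s_2$. Also $\Phi_0(E)=\int(\curl E)\cdot\sigma$. The part of this integral over $\Omega_2$ is at most $C/a_2\le C/t_3$ in modulus. The part over $\Omega_3$ is at most $C/t_3$ as well. This is clear if $t_3=a_3$; otherwise $t_3=s_3$, and it follows from (\ref{skin-2}) because $\curl\sigma=0$ on $\Omega_3$. Thus $|\Phi_0(E)|\le C/\alpha$. Next,
$$
\sum_z\lambda_z\Phi_z(E)=-\int_{\Omega_2}(\curl E)\cdot\tau-\int_{\Omega_1}\big\{(\curl E)\cdot\tau-E\cdot\curl\tau\big\}.
$$
By (\ref{skin-2}) its modulus is at most $C/t_2+C/s_1\le C/\beta$. This proves (\ref{5.2}).

By the Hahn--Banach theorem, the two functionals of $\cG E$ in (\ref{5.2}) extend to $L^2(B_R;\bc^6)$ with the same bounds. Their translates define a translation-invariant map $\Pi:X_q\to\ell^q\times\ell^q$, uniformly bounded for $q=2,p$, such that
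$$
\Pi(\cG E)=\big(\alpha\Phi(E),\ \beta\,\lambda*\Phi(E)\big)\in\mathcal M.
$$

\medskip\noindent\emph{Step 2. From sequences to fields.}
If $s_1\le a_2$, let $\chi=\chi_1$ be the cutoff of Lemma \ref{lemma-skin}. Otherwise let $\chi$ be a fixed smooth periodic function that vanishes on $\Omega_1$ and equals $1$ outside $\Omega_1^*=O_1^*+\bz^3$. By Lemma \ref{lemma-skin},
\begin{equation}\label{5.3}
\|\cG(\chi h)\|_{L^2(O_1^*)}\le C\beta,\qquad\|\cG(\chi_3w)\|_{L^2(\br^3\setminus\Omega_1^*)}\le C(b_2+t_3)\le C\alpha.
\end{equation}
Given sequences $x,x'$, let $E=\alpha^{-1}\chi\chi_3\sum_zx_zw(\cdot-z)$, and define
$$
\iota(x,x')=\begin{cases}\cG E&\text{ outside }\Omega_1^*,\\ \beta^{-1}x'_z\,\cG(\chi h)(\cdot-z)&\text{ on }O_1^*+z.\end{cases}
$$
By (\ref{5.3}), $\iota:\ell^q\times\ell^q\to X_q$ is uniformly bounded. On $O_1^*+z$ we have $E=\alpha^{-1}(\lambda*x)_z\,(\chi h)(\cdot-z)$. So if $(x,x')\in\mathcal M$, then $\iota(x,x')=\cG E$ everywhere. Since $\alpha\Phi_z(E)=x_z$, the map $\Pi\iota$ is the identity on $\mathcal M$.

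\medskip\noindent\emph{Step 3. The contradiction.}
The operator $T\cA$ is a projection onto the range of $\cG$. Hence $\Pi T\cA\iota$ is a translation-invariant projection onto $\mathcal M$, uniformly bounded on $\ell^2\times\ell^2$ and on $\ell^p\times\ell^p$. Let $(m_1,m_2)$ be the first row of its symbol. The second row is $r^{-1}\Lambda\,(m_1,m_2)$, and $m_1+r^{-1}\Lambda m_2=1$. All four entries are uniformly bounded, so
$$
|m_1-1|\le C|\Lambda|/r,\qquad|m_1|\le Cr/|\Lambda|.
$$
As a periodic function, $m_1$ is a multiplier of $L^p(\br^3)$ with the same norm as on $\ell^p(\bz^3)$, since the operator acts on each coset of $\bz^3$ separately. Make the affine substitution
$$
k=\Big(\sqrt r\,\xi_1,\ \frac\pi2-\frac{r\xi_2}2,\ \xi_3\Big).
$$
It preserves the multiplier norm, and $\Lambda(k)/r\to\xi_2-\xi_1^2$ locally uniformly. A weak$^*$ limit in $L^\infty$ of the resulting multipliers contradicts Lemma \ref{lemma-Kakeya}.
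\end{proof}

\section{Proofs of Theorems \ref{theorem-C} and \ref{theorem-D}}

We now restore the parameter $\varep$. Note that $\|f\|_{p,\varep}\le\|f\|_{L^p}$ for $p\ge2$.

\begin{proof}[\bf Proof of Theorem \ref{theorem-C}]
By linearity we may assume that $(F/b^\varep,G/a^\varep)=1_{\varep\Omega_j}f$, where $\|f\|_{C^\gamma}+\|f\|_{L^2}\le1$. Take a Littlewood--Paley decomposition $f=\sum_{n\ge0}f^n$, where $f^n$ has its spectrum in $\{|\xi|\le2^{n+1}\}$. Then $\|f^n\|_{L^2}\le C$ and $\|f^n\|_{L^\infty}\le C2^{-n\gamma}$.

Let $U^n$ be the pair $(b^\varep u_\varep,a^\varep\curl u_\varep)$ for the data $1_{\varep\Omega_j}f^n$. After rescaling, the Bloch transform of these data is supported in $\{|k|\le2^{n+1}\varep\}+2\pi\bz^3$. Since $T$ is a multiplier, the same is true of $U^n$. By Bernstein's inequality on $\bz^3$ and Theorem \ref{theorem-A},
$$
\|U^n\|_{\infty,\varep}\le C2^{3n/p}\|U^n\|_{p,\varep}\le C2^{3n/p}\|f^n\|_{L^p}\le C2^{3n/p}\,2^{-n\gamma(1-2/p)}
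$$
for $2\le p<\infty$. This is summable in $n$ if $p$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem-D}]
By duality it suffices to treat $2\le p\le\infty$. Use the partition $\Omega_1=\omega$, $\Omega_2=\br^3\setminus\overline\omega$. Replace $B$ by $b_2^2I$ on $\Omega_2$, and $F,G$ by zero on $\varep\Omega_2$. Since $N=2$, Theorems \ref{theorem-A} and \ref{theorem-C} hold uniformly in $b_2$. By (\ref{energy}), as $b_2\to\infty$ the solutions and their curls converge weakly in $L^2$ to $u_\varep$ and $\curl u_\varep$, extended by zero. This gives the desired estimates with the norms $\|\cdot\|_{p,\varep}$ on the left.

To remove the averages we localize the argument of \cite{SS}. Let $U,H,f,g$ denote the functions $u_\varep$, $A(x/\varep)\curl u_\varep-G$, $F$, $G$ in the variable $y=x/\varep$. Then
$$
\curl U=\varep A^{-1}(H+g),\quad\curl H=\varep(f-BU)\ \text{ in }\omega,\qquad n\times U=0\ \text{ on }\partial\omega.
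$$
It suffices to show that, for each unit cube $Q$,
\begin{equation}\label{local}
\|(U,H)\|_{L^p(Q\cap\omega)}\le C\big\{\|(U,H)\|_{L^2(3Q\cap\omega)}+\|(f,g)\|_{L^p(3Q\cap\omega)}\big\},
\end{equation}
where the last norm is replaced by the $C^\gamma$ norm if $p=\infty$. We treat a neighborhood of a boundary point, the interior case being simpler.

Flatten the boundary and pull back $U,H$ as $1$-forms. In a half-ball the system becomes $\curl U=\varep(A_1H+g_1)$ and $\curl H=\varep(f_1-B_1U)$, where $A_1,B_1$ are elliptic and H\"older continuous. Suppose that $U,H$ have been bounded in $L^q$ there, with $2\le q\le p$ and $q<\infty$. Then their curls are bounded in $L^q$ too. The regularized Poincar\'e operator, which gains one derivative on a bounded convex domain \cite{CM}, gives
$$
U=\nabla\phi+v,\qquad H=\nabla\psi+w,
$$
with $v,w$ bounded in $W^{1,q}$. We may arrange that $\phi=0$ on the flat boundary. Indeed, decompose the zero extension of $U$ in the whole ball. Then $\phi\in W^{2,q}$ in the other half, and we subtract a $W^{2,q}$ extension of this function from $\phi$.

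Now $\phi$ solves $\text{div}(B_1\nabla\phi+B_1v-f_1)=0$ with zero Dirichlet data. The function $\psi$ solves $\text{div}(A_1\nabla\psi+A_1w+g_1)=0$ with zero conormal data, since $n\cdot\curl U=0$. We start with $q=2$, so that $v,w\in L^6$. The classical local $W^{1,p}$ estimates bound $U,H$ in $L^{\min\{p,6\}}$ on a smaller half-ball. If $p>6$, we repeat the argument with $q=6$, so that $v,w\in C^{1/2}$. The local $W^{1,p}$ and Schauder estimates then yield (\ref{local}).
\end{proof}

\begin{remark}\label{remark-cable}
{\rm
The global estimates above have no interior counterpart of reverse H\"older type. Let $A=B=I$, and let $\omega$ be the union of the integer translates of the coaxial cable $\omega_0=\{1/8<|y'|<1/4\}$, where $y'=(y_1,y_2)$. Let $u=e^{-x_3}\nabla\log|x'|$ in $\varep\omega_0$, and $u=0$ in all the other cables. Then $\curl\curl u+u=0$ in $\varep\omega$ and $n\times u=0$ on the boundary. For $p>2$, the ratio of the $L^p$ norm of $(u,\curl u)$ over $B(0,1)$ to its $L^2$ norm over $B(0,2)$ is of order $\varep^{\frac2p-1}$, which is unbounded as $\varep\to0$.
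}
\end{remark}

\end{document}
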